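\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\title{On labeled posets with a symmetric generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand\BB{\mathcal{B}}
\newcommand\TT{\mathcal{T}}
\newcommand\MM{\mathcal{M}}
\newcommand\sgn{\operatorname{sgn}}

\begin{document}

\begin{abstract}
The generating function for $(P,\omega)$-partitions is an iterated integral over the order polytope of $P$, in which the labeling $\omega$ gives the order of integration. Stanley conjectured in 1972 that it is symmetric only when $(P,\omega)$ is a skew shape. The conjecture is proved for all labelings of a large class of posets. The class contains every poset whose Hasse diagram is a forest, every poset of height two, and every poset in which no element has three upper covers. The general case is not settled. It is reduced to posets having an edge of one special kind.
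\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be a poset with $n$ elements and let $\omega:P\to\{1,\dots,n\}$ be a bijection. This paper concerns the series
\[
K_{P,\omega}(x_1,x_2,\dots)=\sum_f\prod_{v\in P}x_{f(v)},
\]
summed over all order-preserving maps $f:P\to\{1,2,\dots\}$ such that $f(u)<f(v)$ whenever $u<v$ and $\omega(u)>\omega(v)$. It goes back to Stanley \cite{Sta72} and Gessel \cite{Ges}. If $(P,\omega)$ is a skew shape, then these maps are semistandard tableaux and $K_{P,\omega}$ is a skew Schur function. Stanley conjectured that there are no other symmetric examples.

\begin{conj}[\cite{Sta72}]\label{conj}
If $K_{P,\omega}$ is a symmetric function, then $(P,\omega)$ is a skew shape.
\end{conj}

The conjecture is known for natural labelings and has been checked by computer for small posets, see \cite{BM,McN}. Malvenuto \cite{Mal} characterized skew shapes by forbidden subposets, and proved the conjecture under the stronger hypothesis that the set of linear extensions is closed under the plactic relations. McNamara \cite{McN} showed that the analogous statement fails if the strict inequalities need not come from a labeling. We know of no earlier proof which covers arbitrary labelings of trees, or of posets of height or width two.

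Call an edge $u\lessdot w$ of the Hasse diagram \emph{crowded} if $u$ has at least three upper covers, $w$ has at least three lower covers, and the edge lies on a cycle of the undirected diagram. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $P$ has no crowded edge, or that $P$ has no chain with three elements. Then Conjecture~\ref{conj} holds for every labeling of $P$.
\end{thm}

We do not prove the full conjecture. What is left of it is described in Section~\ref{sec:main}.

Kim and Stanton \cite{KS} showed that a $q$-integral over an order polytope is a sum over $(P,\omega)$-partitions, where $\omega$ is the order of integration. In our notation the $q$-volume of the part of the polytope in $[q^N,1]^n$ is $(1-q)^nK_{P,\omega}(q^{N-1},\dots,q,1)$. If the Jackson measure is replaced by arbitrary point masses $x_1,x_2,\dots$, one obtains $K_{P,\omega}$ itself. Conjecture~\ref{conj} then asks when the integral does not depend on the order of the masses.

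Kim and Stanton evaluate integrals by translating operations on the integral into operations on the poset, and they obtain Schur functions from interlacing chains. Interlacing chains also appear in our proof. We move one mass through the range of integration and compare the posets which remain when that mass is used as often as possible. This forces $P$ to consist of chains which interlace, apart from defects at their ends. Reversing the order of integration gives a second family of chains. The defects are then detected by removing border strips.

In Section~\ref{sec:defn} we fix our terminology.

In Section~\ref{sec:prop} we collect the operations on $K_{P,\omega}$ which are needed later.

In Section~\ref{sec:columns} we show that a minimal counterexample has rows and columns. An edge in neither a row nor a column is called extra.

In Section~\ref{sec:extra} we show that every extra edge is crowded.

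In Section~\ref{sec:noextra} we show that a minimal counterexample must have an extra edge.

In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and discuss the remaining case.

\section{Definitions}\label{sec:defn}

In this section we define labeled posets and skew shapes, and state Malvenuto's criterion. Ideals are closed downward and filters are closed upward. We usually write $P$ for $(P,\omega)$.

\begin{defn}
An edge $u\lessdot v$ is \emph{weak} if $\omega(u)<\omega(v)$ and \emph{strict} otherwise. We direct every edge toward its larger label. Thus weak edges point up, strict edges point down, and there are no directed cycles. \emph{Sources} and \emph{sinks} refer to this orientation.
\end{defn}

The series $K_P$ depends only on the Hasse diagram and the types of its edges. Every subgraph of the Hasse diagram is itself the diagram of a labeled poset, and we regard subsets of $P$ as labeled posets in this way.

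\begin{defn}
A \emph{skew shape} is a labeled poset isomorphic to a finite convex subset of $\mathbb Z^2$ whose horizontal edges are weak and whose vertical edges are strict. For a skew shape $R$ we also write $s_R=K_R$. A \emph{diagonal} of $R$ is a nonempty set of the form $\{(i,j)\in R: i-j=c\}$.
\end{defn}

A disjoint union of skew shapes is a skew shape. If two adjacent columns share $r$ rows, then the $r$ lowest cells of the left column are covered by the $r$ highest cells of the right column.

\begin{defn}
A \emph{turn} is a chain $u\lessdot v\lessdot w$ with one strict edge and one weak edge. It is an \emph{sw-turn} if the lower edge is strict, and a \emph{ws-turn} otherwise. A \emph{square} is the union of an sw-turn and a ws-turn with the same ends. A turn is \emph{open} if it is not part of a square.
\end{defn}

The following is a form of Malvenuto's theorem \cite{Mal}, see also \cite[\S3]{McN}.

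\begin{thm}\label{thm:mal}
A labeled poset is a skew shape if and only if it has no open turn and every element has at most one upper cover of each type and at most one lower cover of each type.
\end{thm}

Let $\Gamma$ be a connected skew shape and let $d(\Gamma)$ be its number of diagonals. It has one source and one sink, and each is alone on its diagonal. The lowest cells of the diagonals form the \emph{lower rim}, and the highest cells form the \emph{upper rim}. Each rim is a directed path from the source to the sink, and the two rims have the same number $b$ of strict edges. We put $\epsilon(\Gamma)=(-1)^b$. Deleting either rim leaves the same skew shape $\Gamma^\circ$, up to translation. The components of $\Gamma^\circ$ have fewer than $d(\Gamma)$ diagonals.

\begin{defn}
The \emph{type} $\lambda(R)$ and the \emph{sign} $\sgn(R)$ of a skew shape $R$ are defined recursively. The partition $\lambda(R)$ consists of the numbers $d(\Gamma)$ and the parts of $\lambda(\Gamma^\circ)$ for all components $\Gamma$ of $R$, and $\sgn(R)=\prod_\Gamma\epsilon(\Gamma)\sgn(\Gamma^\circ)$. A component is \emph{largest} if $d(\Gamma)$ is maximal.
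\end{defn}

\section{Properties of the generating function}\label{sec:prop}

In this section we record five standard facts. The first describes what happens when the range of integration is split. For ordered alphabets $X$ and $Y$ we write $F(X,Y)$ for the value of $F$ when the letters of $X$ precede those of $Y$. We write $\Delta F$ for the corresponding tensor.

\begin{lem}\label{lem:split}
The series $K_P$ is multiplicative under disjoint union, and
\[
K_P(X,Y)=\sum_{I}K_I(X)K_{P\setminus I}(Y),
\]
where $I$ runs over the ideals of $P$. If $K_P$ is symmetric, then the tensor factors of any iterate of $\Delta$ applied to $K_P$ may be permuted.
\end{lem}

This is immediate from the definition. Next we reverse the order of integration.

\begin{lem}\label{lem:flip}
If $K_P$ is symmetric, then it remains symmetric when $\omega$ is replaced by $n+1-\omega$, when the order of $P$ is reversed, or both. These operations also preserve skew shapes.
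\end{lem}
\begin{proof}
The series $K_P$ is the sum of the fundamental quasisymmetric functions indexed by the descent sets of the linear extensions \cite[\S7.19]{EC2}. The operations complement or reverse these sets. The resulting involutions preserve the space of symmetric functions.
\end{proof}

\begin{lem}\label{lem:factor}
Every divisor of a nonzero symmetric polynomial of degree $n$ in $N>\max(n,4)$ variables is symmetric.
\end{lem}
\begin{proof}
The alternating group permutes the irreducible factors up to scalars, and there are fewer than $N$ of them. The group is simple and nonabelian, so it fixes each factor. An invariant of the alternating group of degree less than $\binom N2$ is symmetric.
\end{proof}

Let $\xi_x(K_Q)$ be $x^{|Q|}$ if $Q$ has no strict edge and $0$ otherwise. Let $\eta_y(K_Q)$ be $y^{|Q|}$ if $Q$ has no weak edge and $0$ otherwise. These extend to linear maps, since they extract the fundamental functions with empty and with full descent set. We put
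\[
K_Q(x|y)=\sum_{D}\xi_x(K_D)\,\eta_y(K_{Q\setminus D}),
\]
where $D$ runs over the ideals of $Q$.

\begin{lem}\label{lem:hook}
If $Q$ has an sw-turn, then $K_Q(x|y)=0$. Otherwise $K_Q(x|y)=x^ay^b(x+y)^c$. Here $a$ counts the elements with a weak upper cover, $b$ counts the elements with a strict lower cover, and $c$ counts the sinks.
\end{lem}
\begin{proof}
A subset $D$ contributes if and only if it contains every element with a weak upper cover and no element with a strict lower cover. The middle of an sw-turn is of both kinds, and a sink is of neither.
\end{proof}

Finally, let $p_k$ be the power sums, $\partial_k=k\,\partial/\partial p_k$, and $\partial_\lambda=\prod_i\partial_{\lambda_i}$. The next lemma is the greedy case of the Murnaghan--Nakayama rule \cite[\S7.17]{EC2}, compare \cite{Sta02}.

\begin{lem}\label{lem:greedy}
Let $R$ be a skew shape. If no component has more than $N$ diagonals, then
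\[
\partial_Ns_R=\sum_{d(\Gamma)=N}\epsilon(\Gamma)\,s_{R\setminus\mathrm{rim}(\Gamma)},
\]
where either rim may be used. Consequently the lexicographically largest $\lambda$ such that $p_\lambda$ occurs in $s_R$ is $\lambda(R)$. For this $\lambda$ we have $\partial_\lambda s_R=\sgn(R)\prod_km_k(\lambda)!$, where $m_k(\lambda)$ is the multiplicity of $k$ in $\lambda$.
\end{lem}

\section{Rows and columns}\label{sec:columns}

In this section we find the coarse structure of a minimal counterexample. The main result is Proposition~\ref{prop:columns}.

\begin{defn}
A labeled poset $P$ is \emph{critical} if $K_P$ is symmetric, $P$ is not a skew shape, and every proper convex subposet with a symmetric generating function is a skew shape.
\end{defn}

\emph{In Sections~\ref{sec:columns}--\ref{sec:noextra} the poset $P$ is critical.} It is connected by Lemma~\ref{lem:factor}. The operations of Lemma~\ref{lem:flip} preserve criticality.

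Write $u\prec v$ if some saturated chain from $u$ to $v$ contains a strict edge. This is a strict partial order. Let $\BB$ and $\TT$ be its sets of minimal and maximal elements. Then $\BB$ is an ideal of $P$, $\TT$ is a filter, and neither contains a strict edge. Put $m=|\BB|$.

\begin{lem}\label{lem:peel}
We have $|\TT|=m$, and every $\prec$-antichain has at most $m$ elements. The posets $P\setminus\BB$ and $P\setminus\TT$ are skew shapes with the same generating function.
\end{lem}
\begin{proof}
Use $N>n$ variables. The degree of $K_P$ in $x_1$ is $m$, and the leading coefficient is $K_{P\setminus\BB}$. The degree in $x_N$ is $|\TT|$, and the leading coefficient is $K_{P\setminus\TT}$. By symmetry the degrees agree, and the two coefficients are the same symmetric function. Criticality shows that both posets are skew shapes.

If $C$ is a maximal $\prec$-antichain, then $P$ is the disjoint union of $C$, the ideal $\{v:v\prec c\text{ for some }c\in C\}$, and the filter $\{v:c\prec v\text{ for some }c\in C\}$. Hence $C$ is a level set of some map $f$ counted by $K_P$, and $|C|\le m$.
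\end{proof}

\begin{prop}\label{prop:columns}
The poset $P$ can be partitioned into $m$ saturated chains with strict edges, each running from $\BB$ to $\TT$. Deleting their bottom elements gives the columns of $P\setminus\BB$, and deleting their top elements gives the columns of $P\setminus\TT$.
\end{prop}
\begin{proof}
Let $S$ be a set of bottom cells of columns of $P\setminus\BB$, and let $S'$ consist of the $u\in\BB$ with $u\prec s$ for some $s\in S$. Then $(\BB\setminus S')\cup S$ is a $\prec$-antichain, so $|S|\le|S'|$. By Hall's theorem the columns of $P\setminus\BB$ can be extended downward by distinct elements of $\BB$. Together with the unused elements of $\BB$, this partitions $P$ into $m$ chains for $\prec$. Since $|\TT|=m$, each chain ends in $\TT$.

Delete the top elements. This leaves a partition of the skew shape $P\setminus\TT$ into $\prec$-chains. Their lengths are the column lengths of $P\setminus\BB$. These are also the column lengths of $P\setminus\TT$, because column lengths can be read from the leading monomial of a skew Schur function.

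In a skew shape, $u\prec v$ implies that $v$ is weakly to the right of $u$, farther from the bottom of its column, and nearer to the top of its column. A chain of length $L$ therefore has at most $\min(L,k)$ cells among the lowest $k$ cells of the columns. Summing over the chains shows that equality always holds. So the $k$th cell of a chain is the $k$th cell of its column. The same is true from the top, so a chain of length $L$ stays in columns of length $L$. Passing from the $k$th to the $(k+1)$st cells of the chains permutes these columns and moves each weakly to the right. It is thus the identity, and the chains are the columns of $P\setminus\TT$.

It remains to show that the chains of length two, say $u_i\prec v_i$, are strict edges. Let $h(v)$ and $t(v)$ be the positions of $v$ in its chain, counted from the bottom and from the top. By what we have shown, $h$ weakly increases and $t$ weakly decreases along every edge, and both do so strictly along a strict edge. Let $I=\{v:h(v)\le3\}$. The terms of $K_P$ of largest total degree in $x_1,x_2,x_3$ add up to $K_I(x_1,x_2,x_3)K_{P\setminus I}(x_4,\dots)$. Hence $K_I(x_1,x_2,x_3)$ is symmetric. Among the maps it counts, there are as many in which every chain contains the value $1$ as there are in which every chain contains the value $2$. In either case the map is determined by
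\[
J=\{i:(f(u_i),f(v_i))=(1,2)\},
\]
and $\{v_i:i\in J\}$ is an ideal of the subposet $V=\{v_1,v_2,\dots\}$ with the order of $P$.

In the first case every ideal of $V$ occurs. Indeed, $f$ differs from $h$ only in that some $v_i$ have the value $3$. An upper cover of $v_i$ is weak and has $t=1$ and $h\ge2$, so it is some $v_j$ or has $h\ge3$. Therefore every ideal of $V$ also occurs in the second case, where $(f(u_i),f(v_i))=(2,3)$ for $i\notin J$.

Take the ideal generated by $v_j$. If $u_i\le u_j$, or if $u_i\lessdot v_j$ is a strict edge, then $f(u_i)=1$, and so $v_i\le v_j$. In the latter case $u_i<v_i\le v_j$ forces $i=j$. Now fix $i$ and choose a strict edge $y\lessdot z$ with $u_i\le y$ and $z\le v_i$. The values of $h$ and $t$ show that $y=u_j$ and $z=v_{j'}$ for some $j,j'$. Then $j=j'$ and $v_i\le v_j\le v_i$. So the edge is $u_i\lessdot v_i$.
\end{proof}

We call these chains the \emph{columns} of $P$. By Lemma~\ref{lem:flip} we may exchange the two types of edges. This gives an ideal $\BB'$, a filter $\TT'$, and a partition into \emph{rows}, which are chains with weak edges from $\BB'$ to $\TT'$. The posets $P\setminus\BB'$ and $P\setminus\TT'$ are skew shapes. Note that $\BB\cap\BB'$ is the set of minimal elements of $P$, and $\TT\cap\TT'$ is the set of maximal elements. An edge which lies in no row and no column is \emph{extra}.

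\begin{lem}\label{lem:ends}
\begin{enumerate}
\item Every extra edge and every open turn runs from a minimal element of $P$ to a maximal element.
\item The bottom of a turn has upper covers of both types, and its top has lower covers of both types.
\end{enumerate}
\end{lem}
\begin{proof}
If $u\lessdot w$ is extra, then $u$ has a second upper cover of the same type in its row or column, and $w$ has a second lower cover of that type. Neither this configuration at $u$ nor an open turn at $u$ can lie in the skew shapes $P\setminus\BB$ and $P\setminus\BB'$. So $u$ is minimal, and similarly $w$ is maximal. For (2), the bottom of a turn is in neither $\TT$ nor $\TT'$, so it is not the last element of its column or of its row. The top is treated in the same way.
\end{proof}

In particular, no extra edge lies in a square. Put $R_1=P\setminus\BB$ and $R_2=P\setminus\TT$. A column $A$ of $P$ gives a column of length $\ell_A=|A|-1$ in each of them, possibly empty. Let $A_k$ be the $k$th element of $A$ from the bottom.

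\begin{defn}
The set of weak edges from a column $A$ up to a column $B$, if nonempty, is the \emph{link} $A\to B$. The link is
\begin{itemize}
\item \emph{common} if it has the same positive number of edges in $R_1$ and in $R_2$,
\item \emph{positive} if it consists of the edge $A_2\lessdot B_{|B|}$,
\item \emph{negative} if it consists of the edge $A_1\lessdot B_{|B|-1}$,
\item \emph{loose} if it consists of the edge $A_1\lessdot B_{|B|}$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:links}
Every link is of one of these four kinds. The links form an acyclic directed graph on the columns.
\end{lem}
\begin{proof}
Suppose that a link has $r\ge2$ edges in $R_1$. The lowest is $A_2\lessdot B_{|B|-r+1}$, and it also lies in $R_2$. It determines the relative position of the two columns in $R_2$, so they share $r$ rows there too. The same holds with $R_1$ and $R_2$ exchanged. A link which is not common therefore has one edge in one of the shapes and none in the other, or no edge in either. An edge in neither shape is $A_1\lessdot B_{|B|}$, and this is not a cover if the link has another edge. This gives the four kinds.

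For a column $A$ with an outgoing link, let $\varphi(A)$ be the label of its highest element having a weak upper cover. Labels decrease up a column. A link $A\to B$ reaches the top of $B$ unless it is negative. A negative link reaches $B_{|B|-1}$ and forms an open turn with the top of $B$, which is then maximal by Lemma~\ref{lem:ends}. In both cases the link reaches an element of $B$ which is weakly above all those having a weak upper cover. Hence $\varphi(A)<\varphi(B)$ whenever $\varphi(B)$ is defined.
\end{proof}

\section{Extra edges}\label{sec:extra}

In this section we put the mass which is used $m$ times in the middle of the range. The resulting identity, Proposition~\ref{prop:middle}, involves $R_1$ and $R_2$ simultaneously. We use it to locate the extra edges (Proposition~\ref{prop:crowded}) and to count sinks (Proposition~\ref{prop:sinks}).

We identify the cells of $R_1$ and $R_2$ by their positions in the columns. The common links join the columns into connected skew shapes, which we call \emph{blocks}. The shape $R_1$ is obtained from the blocks by adding the positive links, and $R_2$ by adding the negative links. Each such link is one weak edge from the sink of a block to the source of another block.

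A vector $a=(a_A)$ with $0\le a_A\le\ell_A$ stands for the set of the lowest $a_A$ cells in each column $A$. For $a\le b$, let $R_i[a,b]$ be the set of cells of $R_i$ in $b$ but not in $a$. A \emph{tie} is a pair $(A,B)$ of columns such that $A\to B$ is a negative link, or $A_1\lessdot B_{|B|}$ is a strict extra edge. Let $\MM$ be the set of vectors $a$ which are ideals of both $R_1$ and $R_2$ and satisfy
\begin{equation}\label{eq:tie}
a_B=\ell_B\ \Longrightarrow\ a_A>0\qquad\text{for every tie }(A,B).
\end{equation}
For an ideal $a$ of $R_2$ and an ideal $b$ of $R_1$ we put
\[
M[a,b]=\sum_{c\in\MM,\ a\le c\le b}s_{R_2[a,c]}(X)\,s_{R_1[c,b]}(Y).
\]

\begin{prop}\label{prop:middle}
We have $M[0,\ell]=s_{R_1}(X,Y)=s_{R_2}(X,Y)$.
\end{prop}
\begin{proof}
Extract the coefficient of $z^m$ in $K_P(X,z,Y)$. Every column must contain the letter $z$. Let $c_A$ count the elements of $A$ below it. The elements with letters in $X$ must form an ideal of $R_2$, and those with letters in $Y$ must form a filter of $R_1$. No strict extra edge may have the letter $z$ at both ends. These conditions say that $c\in\MM$, so the coefficient is $M[0,\ell]$. By symmetry it is also the coefficient of $z^m$ in $K_P(z,X,Y)$ and in $K_P(X,Y,z)$.
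\end{proof}

\begin{defn}
A \emph{lower move} on a pair $[a,b]$ adds to $a$ the lower rim of a largest component of $R_2[a,b]$. An \emph{upper move} deletes from $b$ the upper rim of a largest component of $R_1[a,b]$. A \emph{stage} is a pair obtained from $[0,\ell]$ by a sequence of moves.
\end{defn}

The first move which touches a block removes one of its rims, including its source and its sink. So at any stage, a component of either shape is a path of untouched blocks or a component of what is left of one block. Let $\lambda=\lambda(R_1)$, which equals $\lambda(R_2)$ by Lemma~\ref{lem:greedy}. Put $\lambda^{(j)}=(\lambda_{j+1},\lambda_{j+2},\dots)$.

\begin{lem}\label{lem:stages}
If the stage $[a,b]$ is reached after $j$ moves, then $a,b\in\MM$, and both $R_1[a,b]$ and $R_2[a,b]$ have type $\lambda^{(j)}$.
\end{lem}
\begin{proof}
We use induction on $j$. Assume the statement up to $j$ moves. For $i\le j+1$, there are then $r_i$ choices for the $i$th move once its kind is fixed, where $r_i$ is the multiplicity of $\lambda_i$ in $\lambda^{(i-1)}$.

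Fix the kinds of $j+1$ moves. For $i=1,\dots,j+1$, apply $\partial_{\lambda_i}$ to $M[0,\ell]$, in $X$ if the $i$th move is lower and in $Y$ if it is upper. By Lemma~\ref{lem:greedy} and Proposition~\ref{prop:middle},
\begin{equation}\label{eq:moves}
\sum\pm M[a,b]=(\partial_{\lambda_1}\cdots\partial_{\lambda_{j+1}}s_{R_1})(X,Y).
\end{equation}
The sum is over the $r_1\cdots r_{j+1}$ sequences of moves, $[a,b]$ is the resulting stage, and $\pm$ is the product of the signs $\epsilon$ of the components used.

Suppose that the last move is lower. The other case is symmetric. Then $b\in\MM$, and $R_2[a,b]$ has type $\lambda^{(j+1)}$. Set $X=\varnothing$ in \eqref{eq:moves}. The term $M[a,b]$ becomes $s_{R_1[a,b]}(Y)$ if $a\in\MM$, and $0$ otherwise. Since links are weak edges, $\epsilon$ is multiplicative along a path of blocks. Hence $\pm\sgn(R_1[a,b])$ is the product of the signs of all the blocks, and is the same for every term. The leading power sums of the terms therefore cannot cancel.

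By Lemma~\ref{lem:greedy}, no nonzero term has type larger than $\lambda^{(j+1)}$, and the number of nonzero terms of this type is
\[
\prod_k\frac{m_k(\lambda)!}{m_k(\lambda^{(j+1)})!}=r_1\cdots r_{j+1}.
\]
This is the number of all terms, which completes the induction.
\end{proof}

The columns of a connected skew shape form a directed path of links. In the next lemma we regard components as such paths.

\begin{lem}\label{lem:pair}
At any stage $[a,b]$, every largest component $\Gamma_1$ of $R_1[a,b]$ shares a column with a largest component $\Gamma_2$ of $R_2[a,b]$. For any such pair, the shared columns form a path $S$ of common links which begins $\Gamma_1$ and ends $\Gamma_2$. Either $\Gamma_1=S=\Gamma_2$, or $S$ is followed in $\Gamma_1$ by a positive link and preceded in $\Gamma_2$ by a negative link.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:stages}, the upper move on $\Gamma_1$ destroys a largest component of $R_2[a,b]$. This gives $\Gamma_2$.

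Suppose that a link of $R_1[a,b]$ enters $\Gamma_2$ from outside. It must be positive, so it ends at the source of an untouched block. The lower move on $\Gamma_2$ adds that source to $a$, but not the lower end of the link. The result is not an ideal of $R_1$, contrary to Lemma~\ref{lem:stages}. In the same way no link of $R_2[a,b]$ leaves $\Gamma_1$.

So $S$ is an initial segment of $\Gamma_1$ and a final segment of $\Gamma_2$. By acyclicity its columns have the same order in both paths, so the links between them are common. The last assertion follows from $d(\Gamma_1)=d(\Gamma_2)$.
\end{proof}

A tie $(A,B)$ is \emph{alive} at the stage $[a,b]$ if $a_A=0$ and $b_B=\ell_B$. Every tie is alive at $[0,\ell]$. By \eqref{eq:tie} and Lemma~\ref{lem:stages}, no tie is alive when $a=b$.

\begin{lem}\label{lem:ties}
\begin{enumerate}
\item If a tie $(A,B)$ is alive at a stage $[a,b]$, then $A$ and $B$ are connected by links of $R_1[a,b]$ and $R_2[a,b]$, ignoring directions.
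\item If $A\to B$ is a negative link, then a directed path, possibly of length zero, leads from $B$ to a column with an outgoing positive link.
\end{enumerate}
\end{lem}
\begin{proof}
Make moves which keep the tie alive for as long as possible. At the stage reached, every lower move changes $a_A$ and every upper move changes $b_B$. So each shape has just one largest component, and we have $A\in\Gamma_2$ and $B\in\Gamma_1$. Part (1) follows from Lemma~\ref{lem:pair}.

In (2) both ends of the link are still present, by Lemma~\ref{lem:stages}. Thus $B\in\Gamma_2$, and so $B\in S$. The link is not common, so $A\notin S$. Hence $S$ is followed by a positive link.
\end{proof}

\begin{prop}\label{prop:crowded}
Every extra edge of $P$ is crowded. If $P$ has an extra edge, then it has a chain with three elements.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:flip} we may assume that the edge is strict, say $u=A_1\lessdot B_{|B|}=w$. It lies on a cycle by Lemma~\ref{lem:ties}(1).

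We claim that $B$ has an incoming link which is not loose. Suppose not. Let $\Gamma$ be the component of $R_1$ containing $B$, so that $B$ is its first column. Make upper moves until no component of $R_1[0,b]$ has more than $d(\Gamma)$ diagonals. The resulting stage $[0,b]$ and its sign do not depend on the order of the moves. Thus \eqref{eq:moves} shows that $M[0,b]$ is symmetric in $X\cup Y$.

At this stage $\Gamma$ is a largest component. Since $B$ has no incoming negative link, Lemma~\ref{lem:pair} shows that $\Gamma$ is also a component of $R_2[0,b]$. By Lemma~\ref{lem:ties}(1), a tie which is alive and has one column in $\Gamma$ has both in $\Gamma$. In particular $A\in\Gamma$. It follows that $M[0,b]$ has the factor
\[
M_\Gamma=\sum_cs_c(X)\,s_{\Gamma\setminus c}(Y),
\]
where $c$ runs over the ideals of $\Gamma$ satisfying \eqref{eq:tie} for the ties inside $\Gamma$. By Lemma~\ref{lem:factor}, $M_\Gamma$ is symmetric in $X\cup Y$. Setting $X=\varnothing$ identifies it as $s_\Gamma(X,Y)$, which is the same sum over all ideals of $\Gamma$. But the ideal consisting of the first column $B$ violates \eqref{eq:tie}. All the terms are nonzero with nonnegative coefficients, so this is a contradiction.

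A link into $B$ which is not loose gives a turn with top $w$. So $P$ has a chain with three elements, and $w$ has a weak lower cover by Lemma~\ref{lem:ends}(2). It also has the strict lower covers $u$ and $B_{|B|-1}$. Reversing both the order and the labels shows that $u$ has three upper covers.
\end{proof}

\begin{prop}\label{prop:sinks}
If $P$ has no extra edge, then it has at least two sinks.
\end{prop}
\begin{proof}
Every element now has at most one upper and one lower cover of each type. By Theorem~\ref{thm:mal} there is an open turn, and its weak edge is a positive or a negative link. By Lemma~\ref{lem:ties}(2) there is a positive link. Choose a positive link $A\to B$ such that no column reachable from $A$, other than $A$, has an outgoing positive link.

By Lemma~\ref{lem:ends}(2) the element $A_1$ has a weak upper cover, so there is a second link out of $A$. Every link which is not positive contains an edge at the bottom of its first column. So each later column has at most one outgoing link, and the two links out of $A$ extend uniquely to maximal directed paths.

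If these paths met, some column after $A$ would have two incoming links. One of them would be negative, because all other links contain an edge at the top of their second column. By Lemma~\ref{lem:ties}(2) this contradicts the choice of $A$. Hence the paths end in different columns, and the bottoms of these columns are sinks.
\end{proof}

\section{Posets without extra edges}\label{sec:noextra}

In this section we prove the following result. The idea is to remove a largest possible tree directed toward a sink, and to watch what happens when one mass is moved past it.

\begin{thm}\label{thm:extra}
Every critical poset has an extra edge.
\end{thm}

Suppose that $P$ has none. An open sw-turn $u\lessdot v\lessdot w$ will be called a \emph{fork}. Its edges are directed $v\to u$ and $v\to w$. By Lemma~\ref{lem:ends}, the minimal element $u$ has exactly one other edge, which is weak and outgoing. The maximal element $w$ has exactly one other edge, which is strict and outgoing. We call $u$ and $w$ the \emph{lower tip} and the \emph{upper tip}. Distinct forks have no tip in common.

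\subsection{Pieces}

Delete from $P$ every edge which is not in a square. The remaining components are the \emph{pieces} of $P$.

\begin{lem}\label{lem:pieces}
Every piece is a connected skew shape, and each end of an open turn is a piece by itself. Every deleted edge is directed from the sink of a piece to the source of a piece.
\end{lem}
\begin{proof}
The bottom $u$ of an open turn is minimal. A square containing $u$ would have $u$ as its bottom, and would contain the turn, since covers of each type are unique. So $u$ is in no square, and the same holds for the top. The pieces are therefore skew shapes by Theorem~\ref{thm:mal}.

Two edges directed out of one element form an sw-turn, so both are kept or both are deleted. Two edges directed into one element form a ws-turn, with the same consequence.
\end{proof}

For a sink $\sigma$ of $P$, let $U_\sigma$ be the set of elements from which a directed path leads to $\sigma$, and let $V_\sigma=P\setminus U_\sigma$. Both sets are unions of pieces. Call a fork \emph{inner}, \emph{cut} or \emph{outer} for $\sigma$ if two, one or none of its tips lie in $U_\sigma$. The tips of cut forks which lie in $V_\sigma$ are \emph{dangling}. Every edge between $U_\sigma$ and $V_\sigma$ joins the middle of a cut fork to its dangling tip.

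Let $\rho_\sigma$ be the number of inner forks, $d_\sigma$ the number of cut forks, and $j_\sigma$ the number of dangling lower tips. Put
\[
k_\sigma=\sum_{\Gamma\subseteq U_\sigma}d(\Gamma)-\rho_\sigma,\qquad k=\max_\sigma k_\sigma,
\]
where $\Gamma$ runs over the pieces. Since $P$ is connected and has two sinks, $d_\sigma>0$ for all $\sigma$. Reversing the order of $P$ and keeping the labels preserves the directed graph and exchanges the two kinds of tips. So we may assume that
\begin{equation}\label{eq:wlog}
k_\sigma=k\quad\text{and}\quad j_\sigma>0\qquad\text{for some sink }\sigma.
\end{equation}

Let $H_\sigma$ be the disjoint union of the shapes $\Gamma^\circ$ for $\Gamma\subseteq U_\sigma$ and of $\rho_\sigma$ isolated elements. Let $G_\sigma$ be the disjoint union of $H_\sigma$ and $V_\sigma$, with the dangling lower tips deleted.

\subsection{Removing a tree}

Define a linear map $\psi$ by letting $\psi(K_Q)$ be the derivative of $K_Q(1|y)$ at $y=-1$ if $|Q|=k$, and $0$ otherwise. A version of this map appears in \cite{LW}. Let $Q\subseteq P$ have $k$ elements. By Lemma~\ref{lem:hook}, $\psi(K_Q)=0$ unless $Q$ has no sw-turn and exactly one sink. In that case $\psi(K_Q)=(-1)^{b(Q)}$, where $b(Q)$ is the number of strict edges of $Q$.

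\begin{lem}\label{lem:tree}
The convex sets $Q\subseteq P$ with $\psi(K_Q)\ne0$ are obtained as follows. Choose a sink $\sigma$ with $k_\sigma=k$. In each piece $\Gamma\subseteq U_\sigma$ choose a convex set meeting every diagonal once. Then delete one tip of each inner fork. The sign $\epsilon_\sigma=(-1)^{b(Q)}$ depends only on $\sigma$, and
\begin{equation}\label{eq:tree}
(\mathrm{id}\otimes\psi\otimes\mathrm{id})(\Delta\otimes\mathrm{id})\Delta K_P
=\sum_{k_\sigma=k}\epsilon_\sigma\sum_IK_I\otimes K_{(H_\sigma\sqcup V_\sigma)\setminus I}.
\end{equation}
Here $I$ runs over the ideals of $H_\sigma\sqcup V_\sigma$ which contain all dangling lower tips and no dangling upper tip.
\end{lem}
\begin{proof}
If $\psi(K_Q)\ne0$, then $Q$ has one sink, so $Q\subseteq U_\sigma$ for some $\sigma$. Since $Q$ is convex and has no sw-turn, it contains at most one cell of each diagonal of a piece and at most one tip of each fork. Hence $k=|Q|\le k_\sigma$. Equality must hold, and $Q$ has the stated form.

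Conversely, a convex set meeting each diagonal of $\Gamma$ once is a directed path from the source of $\Gamma$ to its sink, and has sign $\epsilon(\Gamma)$. A set $Q$ of the stated form thus has no sw-turn, and $\sigma$ is its only sink. Deleting either tip of a fork removes exactly one strict edge, so $b(Q)$ depends only on $\sigma$.

Now split $P$ into an ideal, the set $Q$, and a filter. The cells of a piece which are below or above its path must go to the ideal or to the filter. A deleted or dangling lower tip must go to the ideal, and a deleted or dangling upper tip must go to the filter. By Lemma~\ref{lem:pieces} the only other condition is that $V_\sigma$ is split into an ideal and a filter. In particular $Q$ is convex.

Shifting along the diagonals identifies the paths in $\Gamma$ with the ideals of $\Gamma^\circ$, so the sum over these paths is $\Delta s_{\Gamma^\circ}$. The two choices at an inner fork give $p_1\otimes1+1\otimes p_1=\Delta p_1$. Multiplying these factors gives \eqref{eq:tree}.
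\end{proof}

\begin{lem}\label{lem:vanish}
For every $j>0$ we have $\sum\epsilon_\sigma K_{G_\sigma}=0$, where the sum is over the sinks with $k_\sigma=k$ and $j_\sigma=j$.
\end{lem}
\begin{proof}
Split the range into four parts and apply $\xi_x\otimes\psi\otimes\eta_{-x}\otimes\mathrm{id}$. Since $K_P$ is symmetric, $\psi$ and $\eta_{-x}$ may be exchanged. Lemma~\ref{lem:hook} gives $K_S(x|-x)=0$ for all nonempty $S$. So the result does not depend on $x$.

We compute it again from \eqref{eq:tree}. Fix $\sigma$, and let $S$ be the ideal of $H_\sigma\sqcup V_\sigma$ used by $\xi_x$ and $\eta_{-x}$ together. As in the proof of Lemma~\ref{lem:hook}, every sink of $S$ which is not a dangling tip contributes a factor $x-x$. A dangling tip has no incoming edge in $V_\sigma$, and every element of $S$ has a directed path in $S$ to a sink of $S$. Hence $S$ contributes only if it consists of dangling tips.

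A dangling upper tip covers an element of $V_\sigma$ which is not dangling, so it cannot lie in such an ideal. Thus $S$ is the set of dangling lower tips. The result is $\sum_{k_\sigma=k}\epsilon_\sigma x^{j_\sigma}K_{G_\sigma}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extra}}

By \eqref{eq:wlog} there is a $j>0$ for which the sum in Lemma~\ref{lem:vanish} is not empty. We show that its terms cannot cancel.

The tops of the sw-turns of $G_\sigma$ form a filter $F_\sigma$. It consists of the cells above the lower rims, in the components of $H_\sigma$ and in the pieces of $V_\sigma$, and of the upper tips of the outer forks. These tips are isolated in $F_\sigma$, so $F_\sigma$ is a skew shape. Its complement $N_\sigma$ is the largest ideal of $G_\sigma$ with no sw-turn. Let $c_\sigma$ be the number of sinks of $N_\sigma$.

Apply the linear map
\[
K_G\longmapsto\sum_{S}K_S(x|z-x)\,K_{G\setminus S},
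\]
where $S$ runs over the ideals of $G$. For $G=G_\sigma$, take the part of highest total degree in $x$ and $z$, and in it the lowest power of $z$. By Lemma~\ref{lem:hook} this is
\[
(-1)^{b(N_\sigma)}z^{c_\sigma}x^{|N_\sigma|-c_\sigma}s_{F_\sigma}.
\]
Among the sinks in our sum, keep those with $|N_\sigma|$ largest, then those with $c_\sigma$ smallest, and then those with $\lambda(F_\sigma)$ lexicographically largest. By Lemma~\ref{lem:greedy} it is enough to show that
\begin{equation}\label{eq:sign}
\epsilon_\sigma(-1)^{b(N_\sigma)}\sgn(F_\sigma)
\end{equation}
is the same for all the sinks which were kept.

Let $n_f$ be the number of forks of $P$. The sign \eqref{eq:sign} counts the strict edges in $Q$, in $N_\sigma$, and in the successive rims of $F_\sigma$. The edges of a piece $\Gamma$ contribute $\sgn(\Gamma)$, whether $\Gamma$ lies in $U_\sigma$ or in $V_\sigma$. Every strict edge outside the pieces is counted, except for one edge at each inner fork, one at each outer fork, and one at each dangling lower tip. So \eqref{eq:sign} is $(-1)^{n_f-d_\sigma+j}$ times a sign which does not depend on $\sigma$.

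It remains to determine $d_\sigma$. Write $\#\mu$ for the number of parts of a partition $\mu$. The sinks of $N_\sigma$ are the sinks of $P$ other than $\sigma$, together with one sink in each component of $H_\sigma$. Each piece $\Gamma$ therefore contributes $\#\lambda(\Gamma^\circ)$ to $c_\sigma+\#\lambda(F_\sigma)$, and each inner or outer fork contributes $1$. If $P$ has $c$ sinks, then
\[
c_\sigma+\#\lambda(F_\sigma)=(c-1)+\sum_\Gamma\#\lambda(\Gamma^\circ)+n_f-d_\sigma,
\]
where the sum is over all pieces. The left side is the same for all the sinks which were kept. Hence so are $d_\sigma$ and \eqref{eq:sign}. This contradicts Lemma~\ref{lem:vanish}. \qed

\section{Stanley's conjecture}\label{sec:main}

In this section we prove the main theorem and list some special cases. Theorem~\ref{thm:extra}, Proposition~\ref{prop:crowded} and Lemma~\ref{lem:ends} give the following description of a minimal counterexample.

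\begin{thm}\label{thm:critical}
A critical poset has a chain with three elements, and a crowded edge from a minimal element to a maximal element.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K_P$ is symmetric and $P$ is not a skew shape. A smallest convex subposet with these two properties is critical. Its Hasse diagram is a subgraph of that of $P$. So the chain and the crowded edge of Theorem~\ref{thm:critical} are a chain and a crowded edge of $P$.
\end{proof}

\begin{cor}
Conjecture~\ref{conj} holds for every labeling of $P$ in each of the following cases.
\begin{enumerate}
\item The Hasse diagram of $P$ is a forest. In this case $K_{P,\omega}$ is symmetric if and only if $(P,\omega)$ is a disjoint union of border strips.
\item The poset $P$ has height at most two.
\item Every element has at most two upper covers, or every element has at most two lower covers. This includes all posets of width two and all convex subsets of $\mathbb Z^2$.
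\end{enumerate}
\end{cor}

To prove Conjecture~\ref{conj} in full it would suffice to show that a critical poset has no extra edge. The last example shows that Proposition~\ref{prop:middle} is not enough for this.

\begin{exam}
Take columns $A,B,C,D$ with $(\ell_A,\ell_B,\ell_C,\ell_D)=(1,2,2,1)$. Let $A\to B$ be negative, let $B\to C$ be common with one edge in each $R_i$, and let $C\to D$ be positive. A direct expansion gives
\[
M[0,\ell]=s_{R_1}(X,Y)+s_{21}(X)s_{21}(Y).
\]
An extra edge from the bottom of $C$ to the top of $B$ excludes just the vector $(1,2,0,0)$, whose term is $s_{21}(X)s_{21}(Y)$. With this edge the identity of Proposition~\ref{prop:middle} holds. We do not claim that the configuration occurs in a poset with a symmetric generating function. The argument of Section~\ref{sec:noextra} does not apply to it, because an extra edge can change the sign \eqref{eq:sign}.
\end{exam}

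\end{document}
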